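\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp well-posedness in Lorenz gauge]{The sharp range of local well-posedness for the Yang-Mills equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(s,r)$ for which the non-abelian Yang-Mills equations on $\R^{1+3}$ in Lorenz gauge are locally well posed, with potential in $H^s$, curvature in $H^r$, and a time of existence depending on the size of the data. Assuming, as one may, that $r\ge s-1$, this is the case if and only if $s>1/2$, $(s-1)/2\le r\le s+1$ and $(s,r)\neq(1,0)$. In particular one can take $(s,r)=(\frac12+,-\frac14+)$, where the best earlier result was $(\frac57+,-\frac17+)$. The proof writes the solution as the gauge transform of a Coulomb-type solution by a perturbed wave map. Outside the stated range we prove norm inflation or arbitrarily fast blow-up. Thus the loss of $H^1$ regularity in the theorem of Selberg and Tesfahun is unavoidable, and the Lorenz gauge can break down in finite time at zero energy.
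\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact Lie group $G$, realized as a closed subgroup of some $O(n)$. Then $U^{-1}=U^T$ on $G$, and the Lie algebra $\mathfrak g$ consists of antisymmetric matrices. A potential $A_\alpha\colon\R^{1+3}\to\mathfrak g$ has covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$ and curvature
$$
F_{\alpha\beta}=F[A]_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta].
$$
We study the \emph{Yang-Mills equations}
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0 .
\end{equation}
The metric is $\diag(-1,1,1,1)$, so $\square=-\partial_t^2+\Delta$. Greek indices run from $0$ to $3$, latin indices from $1$ to $3$, and repeated indices are summed. If $U$ takes values in $G$ and
\begin{equation}\label{Gauge}
A_\alpha=UB_\alpha U^{-1}-(\partial_\alpha U)U^{-1},
\end{equation}
then $F[A]=UF[B]U^{-1}$, and $A$ solves \eqref{YM} exactly when $B$ does.

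\subsection{Gauge conditions}

The freedom \eqref{Gauge} is usually removed by the temporal condition $A_0=0$, the Coulomb condition $\partial^jA_j=0$, or the Lorenz condition $\partial^\alpha A_\alpha=0$. Under the last of these, \eqref{YM} becomes the semilinear system
\begin{equation}\label{YML}
\square A_\beta=-2[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,\partial_\beta A_\alpha]-[A^\alpha,[A_\alpha,A_\beta]].
\end{equation}
Selberg and Tesfahun \cite{ST} showed that the first term on the right is a null form, and that $F$ solves a wave equation with null structure. The second term is not a null form. For this reason the regularity of $F$ has to be tracked separately from that of $A$.

Our starting point is that a flat potential $-(\partial U)U^{-1}$ is in Lorenz gauge precisely when $U$ is a wave map into $G$. The Lorenz-gauge problem therefore contains the wave map problem, whose critical regularity $U\in H^{3/2}$ corresponds to $A\in H^{1/2}$. We separate the two problems. First we solve \eqref{YM} for a potential $B$ whose high frequencies are in Coulomb gauge. Then we solve a perturbed wave map equation for the $U$ that carries $B$ into Lorenz gauge. The bad term in \eqref{YML} reappears only as the source $\partial_tB_0$ in the equation for $U$, and it has no effect on $B$.

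\subsection{The Cauchy problem}

We prescribe $d=(a,\dot a)=(A,\partial_tA)(0)$. The initial curvature $f$ is given by
$$
f_{ij}=\partial_ia_j-\partial_ja_i+[a_i,a_j],\qquad f_{0j}=\dot a_j-\partial_ja_0+[a_0,a_j].
$$
We write $\mathbf a=(a_1,a_2,a_3)$ and $A[t]=(A,\partial_tA)(t)$.

\begin{definition}
A \emph{data set} is a $\mathfrak g$-valued pair $d$ satisfying the constraints
\begin{equation}\label{Constraints}
\dot a_0=\partial^ja_j,\qquad \partial^jf_{0j}+[a^j,f_{0j}]=0 .
\end{equation}
It is \emph{smooth} if it belongs to $H^\infty=\bigcap_mH^m(\R^3)$. We put
$$
\norm{d-d'}_{s,r}=\norm{a-a'}_{H^s}+\norm{\dot a-\dot a'}_{H^{s-1}}+\norm{f-f'}_{H^r},
$$
and $\norm d_{s,r}=\norm{d-0}_{s,r}$. For $s>1/2$, $\mathcal D^{s,r}$ is the set of data sets with $\norm d_{s,r}<\infty$.
\end{definition}

For $s>1/2$ the norm of $f$ in $H^{s-1}$ is controlled by the first two terms. Hence nothing is lost by assuming $r\ge s-1$, and we do so throughout. By the classical theory for \eqref{YML}, a smooth data set has a unique maximal smooth solution in Lorenz gauge, and the speed of propagation is at most one.

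\begin{definition}\label{WPdef}
The problem is \emph{locally well posed at $(s,r)$} if for every $R$ there is a $T>0$ with the following property. The solutions with smooth data $\norm d_{s,r}<R$ exist on $[-T,T]$, and $d\mapsto A$ is continuous on these data, from $\norm{\cdot}_{s,r}$ to $\sup_{\abs t\le T}\norm{\cdot}_{s,r}$.
\end{definition}

In temporal gauge, smooth solutions are global by Eardley and Moncrief \cite{EM}, and finite-energy solutions are global by Klainerman and Machedon \cite{KM1}; see also Oh \cite{Oh}. Tao \cite{Tao} proved local well-posedness in that gauge for small $H^s$ data, $s>3/4$; see also Gavrus \cite{Gav}.

In Lorenz gauge, Selberg and Tesfahun \cite{ST} treated $r=0$ and $s<1$ close to $1$. Tesfahun \cite{Te} reached $(s,r)=(\frac67+,-\frac1{14}+)$. Pecher reached $(\frac34+,-\frac18+)$ in \cite{P1} and then $(\frac57+,-\frac17+)$, see \cite{P2}. To our knowledge this is the best earlier result in Sobolev spaces. Results near scaling are known for other classes of data, namely in Fourier-Lebesgue spaces \cite{P2} and with angular regularity \cite{H1}. Hong \cite{H2} identified $s\le 2r+1$, and with it $r=-1/4$, as the limit of Picard iteration: he showed that the flow map is not $C^2$ when $s>2r+1$.

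We prove the following two theorems.

\begin{theorem}\label{MainThm}
Assume that
\begin{equation}\label{Range}
s>\frac12,\qquad \max\Bigl(s-1,\frac{s-1}2\Bigr)\le r\le s+1,\qquad (s,r)\ne(1,0).
\end{equation}
For every $R$ there is a $T>0$ such that each $d\in\mathcal D^{s,r}$ with $\norm d_{s,r}<R$ has a solution of \eqref{YM} in Lorenz gauge with
$$
A\in C([-T,T];H^s)\cap C^1([-T,T];H^{s-1}),\qquad F\in C([-T,T];H^r).
$$
Smooth data are dense in $\mathcal D^{s,r}$ and give smooth solutions on $[-T,T]$. On the ball of radius $R$,
\begin{equation}\label{Lip}
\sup_{\abs t\le T}\norm{A[t]-A'[t]}_{s,r}\le C_R\norm{d-d'}_{s,r}.
\end{equation}
Thus $A$ is the unique limit of smooth solutions whose data tend to $d$. If $r\ge0$, the energy $\int\abs{F(t,x)}^2\,dx$ is conserved.
\end{theorem}

\begin{theorem}\label{IllThm}
Let $\mathfrak g$ be non-abelian and $r\ge s-1$, and suppose that \eqref{Range} fails.
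\begin{itemize}
\item[(a)] If $s\le1/2$, there is a sequence of smooth data sets with $f=0$, bounded in $\norm\cdot_{s,r}$, whose lifespans tend to zero. If $s<1/2$, the data tend to zero.
\item[(b)] If $s>1/2$, there is a $T_0>0$ with the following property. For all $t\in(0,T_0]$ and $\epsilon>0$ there is a smooth solution on $[-T_0,T_0]$ with
$$
\norm{A[0]}_{s,r}\le\epsilon,\qquad\norm{A[t]}_{s,r}\ge1/\epsilon .
$$
\end{itemize}
Consequently, the problem is locally well posed at $(s,r)$ if and only if \eqref{Range} holds.
\end{theorem}

\begin{remark}
For finite energy, the admissible range is exactly $1/2<s<1$. So the theorem of \cite{ST} extends to every $s$ above scaling, but not to $s=1$. By (a), the time of existence cannot be made to depend on the energy alone, and the global results of \cite{EM,KM1} are false in Lorenz gauge. If no extra regularity is imposed on the curvature, that is, if $r=s-1$, the problem is well posed only for $s>1$.
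\end{remark}

\begin{remark}
The necessary condition $r>-1/4$ is a statement about the Lorenz gauge. We make no claim about rougher curvature in other gauges. Nor do we consider $s=1/2$ with a time of existence depending on the profile of the data.
\end{remark}

Several ingredients come from earlier work. Estimating in Coulomb gauge and transferring to another gauge is the strategy of \cite{KM1}. The estimates for $B$ at regularity $3/4+$ are of the kind used by Cuccagna \cite{Cu} and Tao \cite{Tao}. The estimates for the unperturbed wave map equation are due to Klainerman and Machedon \cite{KM2} and Klainerman and Selberg \cite{KS}; we include proofs because we need uniform constants. Part (a) of Theorem \ref{IllThm} rests on Shatah's singular wave map \cite{Sh}. Part (b) uses Knapp-type data as in \cite{H2}, summed over scales at the endpoint in the spirit of Lindblad \cite{Li}, together with an analyticity argument related to that of Bejenaru and Tao \cite{BT}.

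Section \ref{Null} contains the bounds for the null symbols, and section \ref{Eqs} the equations for $B$ and $U$. Theorem \ref{MainThm} is proved in sections \ref{LWP} and \ref{Nonlinear}, and Theorem \ref{IllThm} in section \ref{Ill}.

\section{Null form inequalities}\label{Null}

Given $K\ge1$, let $\Pi=\Pi_K$ be the sharp Fourier projection onto $\abs\xi>K$. On vector fields put
$$
\PP=I-\Pi\nabla\Delta^{-1}\dv .
$$
This is an orthogonal projection, and $\PP w=w$ if and only if $\Pi\dv w=0$.

Consider three points $(\tau_i,\xi_i)\in\R^{1+3}$, $i=0,1,2$, with sum zero. Let $N_i,L_i\ge1$ be dyadic numbers with $\angles{\xi_i}\sim N_i$ and $\angles{\abs{\tau_i}-\abs{\xi_i}}\sim L_i$. We write
$$
\mu=\min N_i,\qquad\lambda=\max N_i,\qquad L=\max L_i,\qquad N_{ij}=\min(N_i,N_j).
$$
The two largest of the $N_i$ are comparable.

\begin{lemma}\label{NullLemma}
Let $0\le p\le1/2$. If $i\ne j$ and $w\in\mathbb C^3$ is in the range of the symbol of $\PP$ at $\xi_i$, then
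\begin{equation}\label{NullA}
\abs{w\cdot\xi_j}\lesssim_K\abs w\,\frac{\lambda\mu}{N_i}\Bigl(\frac L\mu\Bigr)^p .
\end{equation}
If $N_1\le N_2$, then
\begin{equation}\label{NullB}
\frac{\abs{\tau_1\tau_2-\xi_1\cdot\xi_2}}{(N_1+L_1)(N_2+L_2)}\lesssim\Bigl(\frac{L_0}{N_1}\Bigr)^p+\Bigl(\frac{L_2}{N_1}\Bigr)^p+\Bigl(\frac{L_1}{N_2}\Bigr)^p .
\end{equation}
In all cases,
\begin{equation}\label{Leibniz}
L_2\lesssim L_0+L_1+N_{01}.
\end{equation}
\end{lemma}

\begin{proof}
If $\abs{\xi_i}\le K$, the right side of \eqref{NullA} is $\gtrsim_K\abs w\lambda$, and there is nothing to prove. Otherwise $w\cdot\xi_i=0$, so $\abs{w\cdot\xi_j}\le\abs w\abs{\xi_1\times\xi_2}/\abs{\xi_i}$. Let $\ell_1\le\ell_2\le\ell_3$ be the lengths of the three vectors $\xi_k$. By Heron's formula,
$$
4\abs{\xi_1\times\xi_2}^2=(\ell_1+\ell_2+\ell_3)(\ell_2+\ell_3-\ell_1)(\ell_1+\ell_3-\ell_2)(\ell_1+\ell_2-\ell_3).
$$
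The first two factors are $O(\lambda)$, the last two are $O(\mu)$, and the last is the smallest. Since $\sum\tau_k=0$, one of the four factors is $O(L)$. Hence $\abs{\xi_1\times\xi_2}^2\lesssim\lambda^2\mu\min(\mu,L)$, which gives \eqref{NullA}.

For \eqref{NullB}, put $\Lambda_k=N_k+L_k\sim\angles{\abs{\tau_k}+\abs{\xi_k}}$, and use
$$
2(\tau_1\tau_2-\xi_1\cdot\xi_2)=(\tau_0^2-\abs{\xi_0}^2)-(\tau_1^2-\abs{\xi_1}^2)-(\tau_2^2-\abs{\xi_2}^2)=O\Bigl(\sum\Lambda_kL_k\Bigr).
$$
As $\Lambda_0\lesssim\Lambda_1+\Lambda_2$, this proves \eqref{NullB} with exponent $1$ in place of $p$. The left side is also bounded, so \eqref{NullB} follows.

Finally, suppose that $\abs{\xi_1}\le\abs{\xi_0}$. Then $\abs{\tau_2}=\abs{\tau_0}+O(N_1+L_1)$ and $\abs{\xi_2}=\abs{\xi_0}+O(N_1)$. This gives \eqref{Leibniz}, and the other case is symmetric.
\end{proof}

\section{The equations for the potential and the gauge transformation}\label{Eqs}

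\subsection{Wave equation for $B$}

From now on $B=(B_1,B_2,B_3)$ denotes the spatial part of the auxiliary potential, $\phi=B_0$ its temporal part, and $D_\alpha$ its covariant derivative. We impose
$$
\PP B=B,\qquad\Pi\phi=\phi .
$$
This is the Coulomb gauge above frequency $K$ and the temporal gauge below it. For large $K$ it avoids the smallness condition required by the usual Coulomb gauge.

Let $E_j=\partial_tB_j-D_j\phi$ and $\mathcal F_{kj}$ be the components of the curvature. Then \eqref{YM} consists of the Gauss law $D^jE_j=0$ and the equations $D_0E_j=D^k\mathcal F_{kj}$. Expanding the latter gives
\begin{equation}\label{Expand}
D_0E_j-D^k\mathcal F_{kj}=-\square B_j+\partial_j\dv B-D_j\partial_t\phi-\mathcal N_j,
\end{equation}
where $\mathcal N=\mathcal N'+\mathcal N''$ and
\begin{align*}
\mathcal N'_j&=2[B^k,\partial_kB_j]-[B^k,\partial_jB_k],\\
\mathcal N''_j&=[\dv B,B_j]+[B^k,[B_k,B_j]]+[\partial_tB_j,\phi]-[\phi,E_j].
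\end{align*}
Put $\mathcal L_B=\Pi D^jD_j$ and $\mathcal M_B=\Pi\partial^jD_j$. We introduce an unknown $\psi=\Pi\psi$, which will turn out to equal $\partial_t\phi$, and we solve
\begin{equation}\label{Bsystem}
\left\{
\begin{aligned}
\mathcal L_B\phi&=\Pi[B^j,\partial_tB_j],\\
\mathcal M_B\psi&=-\Pi\dv\mathcal N,\\
\square B&=\nabla\dv B-\PP([B,\psi]+\mathcal N).
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{Propagation}
Let $(B,\phi,\psi)$ be a smooth $\mathfrak g$-valued solution of \eqref{Bsystem} on $[-T,T]$ with $\PP B=B$. Suppose that $\mathcal L_{B(t)}\colon\Pi H^1\to\Pi H^{-1}$ is uniformly invertible, and that the Gauss law holds at $t=0$. Then $\psi=\partial_t\phi$, and $(\phi,B)$ solves \eqref{YM}.
\end{lemma}

\begin{proof}
Put $g=D^jE_j$ and $v=\psi-\partial_t\phi$. The first equation says that $\Pi g=0$. The second equation and $\PP\nabla\psi=0$ give $\PP([B,\psi]+\mathcal N)=D\psi+\mathcal N$. So by \eqref{Expand},
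$$
D_0E_j-D^k\mathcal F_{kj}=D_jv .
$$
Apply $D^j$. Since $D^jD^k\mathcal F_{kj}=0$ and $[E^j,E_j]=0$, we obtain $\partial_tg+[\phi,g]=D^jD_jv$. Applying $\Pi$ gives $\mathcal L_Bv=\Pi[\phi,g]$, hence $\norm v_{H^1}\lesssim\norm g_{L^2}$. Applying $I-\Pi$ then gives $\norm{\partial_tg}_{L^2}\lesssim\norm g_{L^2}$. Therefore $g=0$ and $v=0$.
\end{proof}

\subsection{Wave equation for $U$}

Write \eqref{Gauge} as $A_\alpha U=UB_\alpha-\partial_\alpha U$ and apply $\partial^\alpha$. For $G$-valued $U$, we find that $\partial^\alpha A_\alpha=0$ is equivalent to
\begin{equation}\label{Ueq}
\square U=(\partial^\alpha U)U^T\partial_\alpha U+(\partial^\alpha U)B_\alpha-UB^\alpha U^T\partial_\alpha U+U(\dv B-\psi),
\end{equation}
where $B_0=\phi$ and $\psi=\partial_t\phi$. Each matrix entry of the right side is a sum of terms of one of the types
\begin{equation}\label{Types}
\partial^\alpha u\,\partial_\alpha u',\qquad w\cdot\nabla u,\qquad\phi\,\partial_tu,\qquad\dv B-\psi,
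\end{equation}
multiplied by at most two entries of $U$. Here $u,u'$ are entries of $U-I$, and $w=\PP w$ is a matrix entry of $B$. The last two types are also understood entrywise.

\section{Local well-posedness}\label{LWP}

In this section we prove Theorem \ref{MainThm}, assuming the estimates in Lemma \ref{NonlinearEstimates} below. We often use the Sobolev product law on $\R^3$:
\begin{equation}\label{Sob}
H^{m_1}\cdot H^{m_2}\subset H^m\quad\text{if}\quad m\le\min(m_1,m_2),\quad m_1+m_2\ge0,\quad m_1+m_2-m>\tfrac32 .
\end{equation}

\begin{definition}
With $\widetilde u$ the space-time Fourier transform, let
\begin{align*}
\norm u_{H^{m,\theta}}&=\norm{\angles\xi^m\angles{\abs\tau-\abs\xi}^\theta\widetilde u}_{L^2},\\
\norm u_{\mathcal H^{m,\theta}}&=\norm u_{H^{m,\theta}}+\norm{\partial_tu}_{H^{m-1,\theta}} .
\end{align*}
A subscript $T$ denotes the space of restrictions to $[-T,T]\times\R^3$. We abbreviate $L^2([-T,T];H^m)$ and $C([-T,T];H^m)$ to $L^2H^m$ and $CH^m$.
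\end{definition}

For $\theta>1/2$ we have $H^{m,\theta}_T\subset CH^m$, with a constant independent of $T$. We also have $L^2H^m\subset H^{m,-\theta}_T$ for $\theta\ge0$. The following linear estimate is standard \cite{Se1,KS}.

\begin{lemma}\label{Linear}
Let $1/2<\theta<\theta'<1$. There are $C,\gamma>0$, depending only on $\theta$ and $\theta'$, such that for $0<T\le1$ and $m\in\R$ the solution of the linear wave equation satisfies
$$
\norm u_{\mathcal H^{m,\theta}_T}\le C\bigl(\norm{u(0)}_{H^m}+\norm{\partial_tu(0)}_{H^{m-1}}+T^\gamma\norm{\square u}_{H^{m-1,\theta'-1}_T}\bigr).
$$
\end{lemma}

\begin{lemma}\label{NonlinearEstimates}
Assume that
\begin{equation}\label{Exponents}
\sigma>\tfrac34,\qquad\tfrac12<s\le\min(\sigma,2\sigma-1),
\end{equation}
and put $\varepsilon=\frac1{10}\min(s-\frac12,\sigma-\frac34,\frac14)$, $\theta=\frac12+\varepsilon$ and $c=\frac12-2\varepsilon$. For scalar functions $u,v$ and vector fields $w=\PP w$,
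\begin{align}
\norm{w\cdot\nabla v}_{H^{\sigma-1,\varepsilon-1/4}}&\lesssim\norm w_{H^{\sigma,3/4}}\norm v_{H^{\sigma,3/4}},\label{E1a}\\
\norm{\PP(u\nabla v)}_{H^{\sigma-1,\varepsilon-1/4}}&\lesssim\norm u_{H^{\sigma,3/4}}\norm v_{H^{\sigma,3/4}},\label{E1b}\\
\norm{w\cdot\nabla u}_{H^{s,-c}}&\lesssim\norm w_{H^{\sigma,3/4}}\norm u_{H^{s+1,\theta}},\label{E2}\\
\norm{\partial^\alpha u\,\partial_\alpha v}_{H^{s,-c}}&\lesssim\norm u_{\mathcal H^{s+1,\theta}}\norm v_{\mathcal H^{s+1,\theta}},\label{E3}\\
\norm{uv}_{H^{s,-c}}&\lesssim\norm u_{H^{s+1,\theta}}\norm v_{H^{s,-c}}.\label{E4}
\end{align}
If $(s,\sigma)\ne(1,1)$, then also
\begin{equation}\label{E0}
\norm{uv}_{H^{s-1,0}}\lesssim\Gamma\norm u_{H^{\sigma,3/4}}\norm v_{H^{\sigma-1,3/4}},
\end{equation}
where $\Gamma=1$ if $\sigma\ne1$, and $\Gamma=(1-s)^{-1/2}$ if $\sigma=1$. The implicit constants depend on $s$, $\sigma$ and $K$. For $\sigma=1$ they are uniform in $s\in[3/4,1)$.
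\end{lemma}

These estimates pass to the restriction spaces.

We carry out all fixed point arguments in the complexified spaces, where $U^T$ still means the transpose. The fixed point of a uniform contraction which is holomorphic in all variables depends holomorphically on the parameters. A bounded holomorphic map on a ball is Lipschitz on smaller concentric balls. Moreover, our maps commute with spatial translations. So if all spatial derivatives of the input lie in the input space, the same holds for the output, as one sees by differentiating in the translation parameter. We call this the \emph{translation argument}.

\subsection{Gauge fixing for the data}

In this subsection $(s,r)$ satisfies \eqref{Range} and $\sigma=r+1$. Then \eqref{Exponents} holds, and $\abs r\le s+1$. The first result is a variant of Uhlenbeck's lemma \cite{Uh} in which a frequency cutoff replaces smallness.

\begin{proposition}\label{DataProp}
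Given $R$, there is a $K_0$ such that to each $d\in\mathcal D^{s,r}$ with $\norm d_{s,r}<R$ one can assign a $\mathfrak g$-valued $\chi$ with the following properties. The fields
$$
\bb=e^{-\chi}\mathbf ae^\chi+e^{-\chi}\nabla e^\chi,\qquad\ee_j=e^{-\chi}f_{0j}e^\chi
$$
satisfy
\begin{equation}\label{Gauss}
\Pi_{K_0}\dv\bb=0,\qquad\dv\ee+[\bb^j,\ee_j]=0 .
\end{equation}
The map $d\mapsto(\chi,\bb,\ee)\in H^{s+1}\times H^\sigma\times H^{\sigma-1}$ is bounded and Lipschitz, and it preserves smoothness.
\end{proposition}

\begin{proof}
We have $\bb=\mathbf a+\nabla\chi+\mathcal R$, where
$$
\mathcal R=\sum_{k\ge1}(-\ad\chi)^k\Bigl(\frac{\mathbf a}{k!}+\frac{\nabla\chi}{(k+1)!}\Bigr).
$$
We solve $\chi=-\Pi_{K_0}\Delta^{-1}\dv(\mathbf a+\mathcal R)$. Let $\delta=\frac12\min(s-\frac12,1)$. For $\chi=\Pi_{K_0}\chi$, \eqref{Sob} shows that $\ad\chi$ acts on $H^s$ with norm
$$
\lesssim\norm\chi_{H^{s+1-\delta}}\le K_0^{-\delta}\norm\chi_{H^{s+1}} .
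$$
So for large $K_0$ and $\norm{\mathbf a}_{H^s}<2R$, we have a contraction on a ball of radius $O(R)$ in $\Pi_{K_0}H^{s+1}$. Its fixed point is holomorphic in $\mathbf a$, and is smooth when $\mathbf a$ is. By \eqref{Sob}, $\bb\in H^s$ and $e^{-\chi}fe^\chi\in H^r$ are bounded Lipschitz functions of $d$.

The curvature and the Gauss law transform covariantly also at this regularity, as one sees by approximating $(\chi,\mathbf a,f_{0j})$ in $H^{s+1}\times H^s\times H^{s-1}$. This gives \eqref{Gauss} and
$$
\partial_i\bb_j-\partial_j\bb_i=e^{-\chi}f_{ij}e^\chi-[\bb_i,\bb_j].
$$
If $\bb\in H^m$ with $m\ge s$, then $[\bb_i,\bb_j]\in H^{m-1+\delta}$. Since $\Pi_{K_0}\dv\bb=0$, it follows that $\bb\in H^{\min(\sigma,m+\delta)}$. After finitely many steps we reach $H^\sigma$. The same steps apply to differences.
\end{proof}

\begin{lemma}\label{Density}
Smooth data sets are dense in $\mathcal D^{s,r}$.
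\end{lemma}

\begin{proof}
Take $(\chi,\bb,\ee)$ from Proposition \ref{DataProp}. Let $\chi^k,\bb^k,\ee^k,a_0^k$ be the truncations to frequencies $\abs\xi\le k$. We first restore the Gauss law.

The product maps $H^\sigma\times H^{\sigma-1}$ continuously into $Z=\dot H^{-1}\cap H^{\sigma-2}$. For $\abs\xi\ge1$ this follows from \eqref{Sob}, since $2\sigma>3/2$. For $\abs\xi\le1$ the Fourier transform of the product is bounded. By \eqref{Gauss}, therefore,
$$
g^k=\dv\ee^k+[(\bb^k)^j,\ee^k_j]\to0\quad\text{in }Z .
$$

Let $D$ be the covariant derivative of $\bb^k$. Kato's inequality gives $\norm\zeta_{L^6}\lesssim\norm{D\zeta}_{L^2}$, and $\bb^k$ is bounded in $L^3$. Hence $\norm{D\zeta}_{L^2}\sim\norm{\nabla\zeta}_{L^2}$, uniformly in $k$. By the Lax-Milgram lemma, $D^jD_j\zeta=g^k$ has a solution with $\norm\zeta_{\dot H^1}\lesssim\norm{g^k}_Z$.

Suppose that $\nabla\zeta\in H^m$ with $0\le m\le\sigma-1$. The low frequency part of $\zeta$ is bounded with all derivatives, and the rest lies in $H^{m+1}$. So $[\bb^k,\zeta]\in H^{m+1/4}$ and $[\bb^k,D\zeta]\in H^{m-3/4}$. The equation
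$$
\Delta\zeta=g^k-\partial^j[\bb^k_j,\zeta]-[(\bb^k)^j,D_j\zeta]
$$
then gives $\nabla\zeta\in H^{\min(m+1/4,\sigma-1)}$. Thus $\norm{D\zeta}_{H^{\sigma-1}}\lesssim\norm{g^k}_Z\to0$. The same argument with larger $\sigma$ shows that $D\zeta\in H^\infty$.

Now transform $(\bb^k,\ee^k-D\zeta)$ back by $e^{\chi^k}$ to obtain $\mathbf a^k$ and $f^k_{0j}$. Put $\dot a^k_j=f^k_{0j}+\partial_ja^k_0+[a_j^k,a_0^k]$ and $\dot a_0^k=\dv\mathbf a^k$. These are smooth data sets, and by \eqref{Sob} they converge to $d$.
\end{proof}

\subsection{Solving for $B$}

\begin{lemma}\label{Elliptic}
Let $\sigma>3/4$ and $R>0$. If $K$ is sufficiently large, $\norm B_{H^\sigma}\le R$ and $-1/2\le m\le\sigma$, then $\mathcal L_B$ and $\mathcal M_B$ are invertible from $\Pi H^{m+1}$ to $\Pi H^{m-1}$. The inverses are holomorphic in $B$ and have norm at most $4$.
\end{lemma}

\begin{proof}
By \eqref{Sob}, $H^\sigma\cdot H^{m+3/4}\subset H^m$ and $H^\sigma\cdot H^{m-1/4}\subset H^{m-1}$, uniformly in $m$. So each of $\partial^j[B_j,u]$, $[B^j,\partial_ju]$ and $[B^j,[B_j,u]]$ has $H^{m-1}$ norm at most $C_R\norm u_{H^{m+3/4}}$. For $u=\Pi u$ this is at most $C_RK^{-1/4}\norm u_{H^{m+1}}$. Both operators are therefore small perturbations of $\Delta$, and a Neumann series applies.
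\end{proof}

\begin{proposition}\label{Bprop}
Assume that
\begin{equation}\label{Kappa}
\sigma>\tfrac34,\qquad\kappa>\tfrac12,\qquad\sigma-1\le\kappa\le\min(\sigma,2\sigma-1),\qquad(\kappa,\sigma)\ne(1,1).
\end{equation}
Given $R$ and $K_0$, there are $K\ge K_0$, $T>0$, and a bounded holomorphic map from
$$
\{(\bb,\ee):\PP\bb=\bb,\ \norm\bb_{H^\sigma}+\norm\ee_{H^{\sigma-1}}<R\}
$$
to solutions of \eqref{Bsystem} with
$$
B=\PP B\in\mathcal H_T^{\sigma,3/4},\quad\phi\in L^2H^{\kappa+1}\cap CH^\sigma,\quad\psi\in L^2H^\kappa,\quad E\in CH^{\sigma-1}.
$$
If $(\bb,\ee)$ is smooth, $\mathfrak g$-valued and satisfies the Gauss law, then $(\phi,B)$ is a smooth solution of \eqref{YM}, $\psi=\partial_t\phi$, and $(B,E)(0)=(\bb,\ee)$.
\end{proposition}

\begin{proof}
For large $K$ define
$$
\phi_0=-\mathcal M_\bb^{-1}\Pi\dv\ee\in H^\sigma,\qquad\dot\bb=\ee+\nabla\phi_0+[\bb,\phi_0].
$$
Then $\PP\dot\bb=\dot\bb$, and $\norm{\dot\bb}_{H^{\sigma-1}}$ is bounded independently of $K$. We prescribe $(B,\partial_tB)(0)=(\bb,\dot\bb)$. By Lemma \ref{Linear} the free solution has norm at most some $R_1$ in $\mathcal H_T^{\sigma,3/4}$, where $R_1$ is independent of $K$ and of $T\le1$. Now fix $K$ so large that Lemma \ref{Elliptic} applies to $B(t)$ whenever $\norm B_{\mathcal H_T^{\sigma,3/4}}<4R_1$.

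Let $B=\PP B$ lie in this ball. We estimate the terms of \eqref{Bsystem} in turn, using \eqref{Sob}, Lemma \ref{Elliptic}, and Lemma \ref{NonlinearEstimates} with $s=\kappa$.

\emph{The function $\phi$.} We have $[B^j,\partial_tB_j]\in CH^{\sigma-2}$ by \eqref{Sob}, and $[B^j,\partial_tB_j]\in L^2H^{\kappa-1}$ by \eqref{E0}. Hence $\phi\in CH^\sigma\cap L^2H^{\kappa+1}$ and $E\in CH^{\sigma-1}$.

\emph{The term $\mathcal N''$.} We claim that $\mathcal N''\in L^2H^{\sigma-1}$. The first term is harmless, because $\dv B$ has frequencies at most $K$. By \eqref{E0}, products of two components of $B$ lie in $L^2H^\kappa$. Since $H^\kappa\cdot H^\sigma\subset H^{\sigma-1}$, this handles the cubic term. For the last two terms use $H^{\kappa+1}\cdot H^{\sigma-1}\subset H^{\sigma-1}$.

\emph{The function $\psi$.} By \eqref{E0}, $\mathcal N'\in L^2H^{\kappa-1}$. Hence $\psi\in L^2H^\kappa$ and $[B,\psi]\in L^2H^{\sigma-1}$.

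\emph{The term $\mathcal N'$.} By \eqref{E1a} and \eqref{E1b}, $\PP\mathcal N'\in H_T^{\sigma-1,\varepsilon-1/4}$.

Also $\nabla\dv B\in L^2H^{\sigma-1}$. So the right side of the wave equation in \eqref{Bsystem} is a holomorphic function of $B$ with values in $\PP H_T^{\sigma-1,\varepsilon-1/4}$, bounded uniformly in $T\le1$. By Lemma \ref{Linear} we obtain, for small $T$, a contraction on the ball of radius $2R_1$.

For smooth data, the translation argument and the equations show that the solution is smooth. If the Gauss law holds for $(\bb,\ee)$, then $\mathcal L_\bb\phi_0=\Pi[\bb^j,\dot\bb_j]$. Hence $\phi(0)=\phi_0$ and $E(0)=\ee$, and Lemma \ref{Propagation} applies.
\end{proof}

\subsection{Solving for $U$}

\begin{proposition}\label{Uprop}
Assume \eqref{Exponents}, and let $R$, $K$ and $T_1>0$ be given. There is a $T\in(0,T_1]$ such that \eqref{Ueq} has a solution with $U-I\in\mathcal H_T^{s+1,\theta}$ whenever
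$$
U(0)-I\in H^{s+1},\quad\partial_tU(0)\in H^s,\quad B=\PP B\in\mathcal H_{T_1}^{\sigma,3/4},\quad\phi\in L^2H^{s+1},\quad\psi\in L^2H^s
$$
have norms less than $R$. The solution is a bounded holomorphic function of these quantities. For $\sigma=1$, the time and the bound are uniform in $s\in[3/4,1)$.

Suppose in addition that all these quantities are smooth, that $(\phi,B)$ is $\mathfrak g$-valued, that $\psi=\partial_t\phi$, and that $(U,\partial_tU)(0)$ takes values in the tangent bundle $TG$. Then $U$ is smooth and $G$-valued.
\end{proposition}

\begin{proof}
The first two types in \eqref{Types} lie in $H_T^{s,-c}$ by \eqref{E3} and \eqref{E2}. The last two lie in $L^2H^s$. By \eqref{E4}, multiplication by an entry of $U$ preserves $H_T^{s,-c}$. Since $1-c=\theta+\varepsilon$, Lemma \ref{Linear} gives a contraction for small $T$. Smoothness follows from the translation argument and the equation.

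Suppose that $(U,\partial_tU)(t_0)$ takes values in $TG$, and fix $x_0$. Substitute $U(t_0,x_0)e^\chi$ for $U$ in the condition
$$
\partial^\alpha(UB_\alpha U^{-1}-(\partial_\alpha U)U^{-1})=0 .
$$
For small $\chi$ this is a semilinear wave equation for a $\mathfrak g$-valued unknown. It has a smooth solution with the given Cauchy data in a neighbourhood of $(t_0,x_0)$, whose size is independent of $x_0$. This yields a $G$-valued solution of \eqref{Ueq}, which agrees with $U$ near $(t_0,x_0)$ by local uniqueness. The set of such times $t_0$ is therefore open. It is also closed, and it contains $0$.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}

Put $\sigma=r+1$ and $\kappa=\max(s,r)$. Then \eqref{Range} implies \eqref{Exponents} and \eqref{Kappa}.

Let $d$ be smooth with $\norm d_{s,r}<R$. Proposition \ref{DataProp} gives $(\chi,\bb,\ee)$. Since $K\ge K_0$, we have $\PP\bb=\bb$, so Proposition \ref{Bprop} gives a smooth solution $(\phi,B)$ of \eqref{YM}. Since $\kappa\ge s$, we may apply Proposition \ref{Uprop} with
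$$
U(0)=e^\chi,\qquad\partial_tU(0)=e^\chi\phi(0)-a_0e^\chi .
$$
We use the last two propositions with radii twice as large as the bounds on their inputs, so that the maps are Lipschitz on these inputs. The resulting time $T$ depends only on $R$.

Define $A$ by \eqref{Gauge}. It is a smooth solution of \eqref{YM} in Lorenz gauge, with $A(0)=a$ and $F_{0j}(0)=f_{0j}$. Together with \eqref{Constraints} this gives $A[0]=d$. Moreover,
\begin{gather*}
A_\alpha=UB_\alpha U^T-(\partial_\alpha U)U^T,\qquad F_{0j}=UE_jU^T,\qquad F_{ij}=U\mathcal F_{ij}U^T,\\
\partial_tA_0=\partial^jA_j,\qquad\partial_tA_j=F_{0j}+\partial_jA_0+[A_j,A_0].
\end{gather*}
We have $U-I\in CH^{s+1}$, $\partial_t U\in CH^s$ and $\phi,B\in CH^\sigma$, where $s\le\sigma$ and $\abs r\le s+1$. So \eqref{Sob} gives \eqref{Lip} for smooth data.

By Lemma \ref{Density} the solution map extends uniquely to rough data. Since $s+r>0$, the products in \eqref{YM} pass to the limit in the sense of distributions. For $r\ge0$ the conservation of energy passes to the limit as well. \qed

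\section{Estimates for the nonlinear terms}\label{Nonlinear}

It remains to prove Lemma \ref{NonlinearEstimates}. We use the notation of section \ref{Null}. Let $g_i\ge0$ be supported in the region with parameters $(N_i,L_i)$. Let $C_*$ be the best constant in
$$
\int g_0g_1g_2\le C_*\norm{g_0}_{L^2}\norm{g_1}_{L^2}\norm{g_2}_{L^2},
$$
where the integral is taken over triples of points with sum zero. The next lemma is known, see \cite{KT,Se2}, and we recall its short proof.

\begin{lemma}\label{Dyadic}
For $i\ne j$ and $0\le q\le1/2$,
\begin{equation}\label{Master}
C_*\lesssim\mu^{3/2}L_i^{1/2}\Bigl(\frac{N_{ij}L_j}{\mu^2}\Bigr)^q .
\end{equation}
No restriction on the modulation of the third function is needed.
\end{lemma}

\begin{proof}
It suffices to treat $q=0$ and $q=1/2$. By almost orthogonality we may assume that each $g_k$ has spatial frequency in a cube of side $\mu$. Then the support of $g_i$ has measure $O(\mu^3L_i)$, and Young's inequality gives the case $q=0$.

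For $q=1/2$ we may assume that $\lambda\gg1$, and that $\tau$ has a fixed sign on each support. Let $g,g'$ have parameters $(N,M)$ and $(N',M')$, and let $g$ have spatial frequency in a cube of side $\mu$. We claim that
\begin{equation}\label{Bipolar}
\norm{g*g'}_{L^2(\abs\xi\sim\lambda)}^2\lesssim\lambda^{-1}NN'\mu MM'\norm g_{L^2}^2\norm{g'}_{L^2}^2 .
\end{equation}
By Cauchy-Schwarz it suffices to bound, for fixed $(\tau,\xi)$, the measure of the set of $(\tau',\eta)$ contributing to the convolution. In the coordinates $\ell=\abs\eta$, $\ell'=\abs{\xi-\eta}$ and the angle $\varphi$ about $\xi$, we have $d\eta=\ell\ell'\abs\xi^{-1}d\ell\,d\ell'\,d\varphi$. Successively, $\ell$, $\ell'$ and $\tau'$ are confined to intervals of lengths $O(\mu)$, $O(\max(M,M'))$ and $O(\min(M,M'))$. This proves \eqref{Bipolar}.

If the third frequency is comparable to $\lambda$, then \eqref{Bipolar} gives $C_*^2\lesssim\mu^2L_iL_j$, as required. Otherwise $\mu\ll\lambda\sim N_i\sim N_j$. Then $g_i*g_i$ is supported where $\abs\xi\sim\lambda$. So \eqref{Bipolar} bounds the $L^4$ norm of the inverse Fourier transform of $g_i$ by $(\mu\lambda)^{1/4}L_i^{1/2}\norm{g_i}_{L^2}$, and likewise for $g_j$. H\"older's inequality gives $C_*^2\lesssim\mu\lambda L_iL_j$.
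\end{proof}

We refer to \eqref{Master} as the bound $(i,j;q)$. In particular, the bound $(i,j;\frac12)$ reads $C_*\lesssim(\mu N_{ij}L_iL_j)^{1/2}$.

Each estimate is proved by duality. The index $0$ refers to the test function, and the indices $1,2$ to the two factors. We denote by $W$ the product of $C_*$, the size of the symbol, and the reciprocals of the three weights. It is enough to show that
\begin{equation}\label{Goal}
W\lesssim(\mu L)^{-\delta}\quad\text{for some }\delta>0 .
\end{equation}
Indeed, the sums over $\mu$ and the $L_i$ then converge, and the two comparable high frequencies are summed by Cauchy-Schwarz. For $\sigma=1$ and $3/4\le s<1$ we have $\varepsilon=1/40$, and all the gains below are uniform in $s$.

\subsection{Estimate for the product without null structure}

We prove \eqref{E0}, using the bound $(1,2;\frac12)$. The sums over $L_1$ and $L_2$ converge, and they leave the factor
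$$
N_0^{s-1}N_1^{-\sigma}N_2^{1-\sigma}(\mu N_{12})^{1/2}.
$$
If $N_0=\mu$, this is $\mu^{s-1/2}\lambda^{3/2-2\sigma}\le(\mu/\lambda)^{s-1/2}$, which is summable. Otherwise it is $\lesssim\lambda^{s-\sigma}\mu^{1-\sigma}$. By Cauchy-Schwarz in $\mu$, the constant in \eqref{E0} is then at most
$$
\sup_\lambda\ \lambda^{s-\sigma}\Bigl(\sum_{\mu\le\lambda}\mu^{2-2\sigma}\Bigr)^{1/2}.
$$
For $\sigma\ne1$ this is finite, by \eqref{Exponents}. For $\sigma=1$ it is
$$
\lesssim\sup_\lambda\lambda^{s-1}(\log2\lambda)^{1/2}\lesssim(1-s)^{-1/2}.
$$

\subsection{Null form estimates I: The equation for $B$}

In \eqref{E1a} the first factor is in the range of $\PP$, and in \eqref{E1b} the test function is. In both cases \eqref{NullA} bounds the symbol by $\lambda(L/\mu)^p$. We take $p=\frac14-2\varepsilon$ and use the bound $(1,2;\frac12)$. Since $L_0^{\varepsilon-1/4}(L_1L_2)^{-1/4}\le L^{\varepsilon-1/4}$, we obtain
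$$
W\lesssim\bigl[\lambda N_0^{\sigma-1}(N_1N_2)^{-\sigma}(\mu N_{12})^{1/2}\bigr]\mu^{2\varepsilon-1/4}L^{-\varepsilon}.
$$
If $N_{12}=\mu$, the bracket is $\sim\mu^{1-\sigma}$. If $N_0=\mu$, it is $\sim\lambda^{3/2-2\sigma}\mu^{\sigma-1/2}\le\mu^{1-\sigma}$. Hence $W\lesssim\mu^{3/4-\sigma+2\varepsilon}L^{-\varepsilon}$, and \eqref{Goal} holds.

\subsection{Null form estimates II: The coupling of $B$ and $U$}

For \eqref{E2}, the inequality \eqref{NullA} gives
$$
W\lesssim\Phi\,(L/\mu)^pL_0^{-c}L_1^{-3/4}L_2^{-\theta}C_*,\qquad\Phi=\lambda\mu N_0^sN_1^{-\sigma-1}N_2^{-s-1}.
$$

Suppose first that $N_{01}=\mu$. Then $\Phi\lesssim\mu^{1-\sigma}/N_{12}\le\mu^{-\sigma}$.
\begin{itemize}
\item If $L=L_0$ or $L=L_1$, the bound $(1,2;\frac12)$ with $p=\frac14-\varepsilon$ gives $W\lesssim\mu^{3/4-\sigma+\varepsilon}L^{-\varepsilon}$.
\item If $L=L_2$, the bound $(1,0;c)$ with $p=\frac12$ gives $W\lesssim\mu^{1/2-\sigma+2\varepsilon}L^{-\varepsilon}$.
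\end{itemize}

Suppose next that $N_2=\mu$. Then $\Phi\sim\lambda^{s-\sigma}\mu^{-s}\le\mu^{-s}$.
\begin{itemize}
\item If $L=L_0$, the bound $(1,2;\frac12)$ with $p=c-\varepsilon$ gives $W\lesssim\mu^{1/2-s+3\varepsilon}L^{-\varepsilon}$.
\item If $L=L_1$, the bound $(2,0;c)$ with $p=\frac12$ gives $W\lesssim\mu^{1/2-s+2\varepsilon}L^{-1/4}$.
\end{itemize}

There remains the case $N_2=\mu$, $L=L_2$, in which we take $p=\frac12$. Let $q=\min(\sigma-s,\frac14)$. By \eqref{Exponents} we have $q\ge0$ and $s+2q\ge1$. So the bound $(1,0;q)$ gives
$$
W\lesssim\lambda^{s-\sigma+q}\mu^{1-s-2q}L^{-\varepsilon}\le L^{-\varepsilon}.
$$
On the other hand, the bound $(1,2;\frac12)$ gives $W\lesssim\mu^{1/2-s}L^{1/2}$. The geometric mean with weights $1-\varepsilon$ and $\varepsilon$ is
$$
W\lesssim\mu^{-\varepsilon(s-1/2)}L^{-\varepsilon/4}.
$$
Thus \eqref{Goal} holds in every case, including the endpoint $s=2\sigma-1$.

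\subsection{Null form estimates III: The wave map terms}

For \eqref{E3} we may assume that $N_1\le N_2$, so that $N_0\lesssim N_2$. The weight of $\mathcal H^{s+1,\theta}$ is $N_i^s(N_i+L_i)L_i^\theta$. By \eqref{NullB} with $p=\frac12-3\varepsilon$,
$$
W\lesssim\Bigl[\Bigl(\frac{L_0}{N_1}\Bigr)^p+\Bigl(\frac{L_2}{N_1}\Bigr)^p+\Bigl(\frac{L_1}{N_2}\Bigr)^p\Bigr]N_1^{-s}L_0^{-c}(L_1L_2)^{-\theta}C_* .
$$
For the three terms use the bounds $(1,2;\frac12)$, $(1,0;p)$ and $(2,0;p)$, respectively, together with $\mu\le N_1$. Each term is then
$$
\lesssim N_1^{1/2-s+6\varepsilon}(L_0L_1L_2)^{-\varepsilon},
$$
which proves \eqref{Goal}.

For \eqref{E4}, note that $N_0^sN_1^{-s-1}N_2^{-s}\lesssim\mu^{-s}/N_{01}$, whichever frequency is the smallest. Hence
$$
W\lesssim\mu^{-s}N_{01}^{-1}L_0^{-c}L_1^{-\theta}L_2^c\,C_* .
$$
By \eqref{Leibniz} there are three cases.
\begin{itemize}
\item If $L_2\lesssim L_0$, the bound $(1,0;0)$ gives $W\lesssim\mu^{1/2-s}(L_2/L_0)^cL_1^{-\varepsilon}$. We sum over $L_0$ and $L_2$ by Schur's test.
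\item If $L_0\le L_2\lesssim L_1$, the bound $(0,1;0)$ gives $W\lesssim\mu^{1/2-s}L^{-\varepsilon}$.
\item If $L_0\le L_2\lesssim N_{01}$, the bound $(1,0;\frac12)$ gives $W\lesssim\mu^{1/2-s}N_{01}^{-1/2}L_0^{2\varepsilon}L_2^cL_1^{-\varepsilon}$. Here $c+2\varepsilon=\frac12$, so the sum over the modulations is bounded.
\end{itemize}
In each case the modulation sums leave the summable factor $\mu^{1/2-s}$. This completes the proof of Lemma \ref{NonlinearEstimates}.

\section{Ill-posedness}\label{Ill}

We now prove Theorem \ref{IllThm}. Being compact and non-abelian, $\mathfrak g$ contains a copy of $\mathfrak{su}(2)$. Fix $X,Y\in\mathfrak g$ with $[X,Y]\ne0$.

\subsection{The case $s\le1/2$}

Identify $SU(2)=S^3$ with the unit quaternions, and $x\in\R^3$ with an imaginary quaternion. Shatah's self-similar wave map \cite{Sh}, in the closed form found in \cite{TS}, is
$$
U_*(t,x)=\exp\Bigl(2\arctan\Bigl(\frac{\abs x}{1-t}\Bigr)\frac x{\abs x}\Bigr),\qquad t<1 .
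$$
It is smooth, and $A_*=-(\partial U_*)U_*^{-1}$ is a flat solution of \eqref{YM} in Lorenz gauge. Moreover $\abs{A_*(t,0)}\sim(1-t)^{-1}$.

Multiply the exponent at $t=0$ by a smooth cutoff equal to $1$ on $\abs x\le2$, and call the resulting map $U_0$. Let $\mathbf a=-(\nabla U_0)U_0^{-1}$, and let $a_0$ be $A_{*0}(0)$ times the same cutoff. Put $\dot a_0=\dv\mathbf a$ and $\dot a_j=\partial_ja_0+[a_j,a_0]$. This is a data set in $C_c^\infty$ with $f=0$. By finite speed of propagation its solution equals $A_*$ for $\abs x\le1-t$, so its lifespan is at most $1$.

The rescaled solution $\nu A(\nu t,\nu x)$ has lifespan at most $1/\nu$. For $0\le s\le1/2$ and $\nu\ge1$, its data have norm $O(\nu^{s-1/2})$. Negative $s$ follows by monotonicity. This proves (a).

\subsection{The cases $s>2r+1$ and $(s,r)=(1,0)$}

Let $s>1/2$, and let $\lambda$ be a large parameter. If $s>2r+1$, then $s<1$. In this case we choose $\sigma$ with
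$$
\max(\tfrac34,r+1)<\sigma<\tfrac{s+1}2,
$$
and we put $\kappa=2\sigma-1$ and $\Gamma=1$. Thus $\kappa<s\le\sigma<1$. If $(s,r)=(1,0)$, we put
$$
\sigma=1,\qquad\kappa=1-1/\log\lambda,\qquad\Gamma=(\log\lambda)^{1/2}.
$$

Let $\mathbf u,\mathbf v$ be real, smooth, divergence-free vector fields, bounded in $H^\sigma$ uniformly in $\lambda$. We use the data
$$
\mathbf a=z(X\mathbf u+Y\mathbf v),\qquad a_0=0,\qquad\dot a=0 .
$$
They satisfy \eqref{Constraints}, and $\norm d_{s,r}\lesssim\abs z$ for $\abs z\le1$.

\emph{Step 1: Reduction to the quadratic term.} Allow $z$ to be complex with $\abs z<1$. Apply Proposition \ref{Bprop} to $(\bb,\ee)=(\mathbf a,0)$, with the exponent $3/4$ in place of $\kappa$ when $\sigma=1$. By the Schwarz lemma, $\norm B_{\mathcal H_T^{\sigma,3/4}}\lesssim\abs z$. The proof of that proposition gives $\norm{\mathcal N''}_{L^2H^{\sigma-1}}\lesssim\abs z^2$. So by \eqref{E0} and Lemma \ref{Elliptic},
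$$
\norm\phi_{L^2H^{\kappa+1}}+\norm\psi_{L^2H^\kappa}\lesssim\Gamma\abs z^2 .
$$
For $\abs z<\Gamma^{-1/2}$ we can therefore apply Proposition \ref{Uprop}, with $\kappa$ in place of $s$ and with $(U,\partial_tU)(0)=(I,0)$. We obtain $T_0\in(0,1]$ such that, for $\abs t\le T_0$,
$$
z\mapsto A_0(t)=U\phi U^T-(\partial_tU)U^T\in H^\kappa
$$
is holomorphic and bounded on this disc. Both $T_0$ and the bound are independent of $\lambda$.

For real $z$ this is a component of the smooth Lorenz-gauge solution, so we can read off its Taylor coefficients from \eqref{YML}. Write $\mathbf u(t)=\cos(t\abs\nabla)\mathbf u$, and similarly for $\mathbf v$. The linear term of $A_0$ vanishes. The quadratic term is $z^2[X,Y]h$, where $h$ has zero Cauchy data and
$$
\square h=\mathbf u(t)\cdot\partial_t\mathbf v(t)-\mathbf v(t)\cdot\partial_t\mathbf u(t).
$$
For $z=\rho\Gamma^{-1/2}$ with $0<\rho\le1/2$, Cauchy's estimates give
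\begin{equation}\label{Taylor}
\norm{A_0(t)-\rho^2\Gamma^{-1}[X,Y]h(t)}_{H^\kappa}\lesssim\rho^3 .
\end{equation}

\emph{Step 2: Choice of the data.} Write $\xi=(\xi_1,\xi')$. For a small absolute constant $\delta>0$, let
\begin{align*}
\Omega&=\{\lambda^{1/2}\le\abs{\xi_1}\le\delta\lambda,\ \abs{\xi'}^2\le\delta\abs{\xi_1}\},\\
\Sigma&=\{\lambda\le\abs{\xi_1}\le4\lambda,\ \abs{\xi'}^2\le4\delta\lambda\},\\
\Sigma'&=\{2\lambda\le\xi_1\le3\lambda,\ \abs{\xi'}^2\le\delta\lambda\}.
\end{align*}
Put $\mathcal I=\int_\Omega\abs{\xi_1}^{-2\sigma}d\xi$. Then $\mathcal I\sim\lambda^{2-2\sigma}$ if $\sigma<1$, and $\mathcal I\sim\log\lambda$ if $\sigma=1$. With $\mathbf n(\xi)=(-\xi_2/\xi_1,1,0)$, define
$$
\widehat{\mathbf u}=\mathcal I^{-1/2}\abs{\xi_1}^{-2\sigma}1_\Omega\,\mathbf n,\qquad\widehat{\mathbf v}=\lambda^{-1-\sigma}1_\Sigma\,\mathbf n .
$$
These fields are real, smooth and divergence free, and their $H^\sigma$ norms are $\sim1$.

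Fix $t\in(0,T_0]$. By Duhamel's formula, up to a constant factor,
$$
\widehat h(t,\zeta)=\int\widehat{\mathbf u}(\xi)\cdot\widehat{\mathbf v}(\eta)\,k\,d\xi,\qquad\eta=\zeta-\xi,
$$
where
$$
k=\sum_\pm\frac{\abs\eta\mp\abs\xi}{2\abs\zeta}\int_0^t\sin\bigl((t-t')\abs\zeta\bigr)\sin\bigl(t'(\abs\eta\pm\abs\xi)\bigr)\,dt' .
$$
Let $\zeta\in\Sigma'$ and $\xi\in\Omega$. Then $\eta\in\Sigma$ and $\mathbf n(\xi)\cdot\mathbf n(\eta)=1+O(\delta)$. Also, the length of each of $\xi,\eta,\zeta$ differs by $O(\delta)$ from the modulus of its first component. So when $\pm$ is the sign of $\xi_1$, we have $\abs\eta\pm\abs\xi=\abs\zeta+O(\delta)$. For the other sign, the two sides differ by $\gtrsim\lambda^{1/2}$. It follows that
$$
k=-\frac t4\cos(t\abs\zeta)+O(\delta t+\lambda^{-1/2}).
$$
For large $\lambda$ we have $\abs{\cos(t\abs\zeta)}\ge1/2$ on a subset of $\Sigma'$ of measure $\sim\lambda^2$. Fix $\delta$ small. On that subset $\abs{\widehat h(t,\zeta)}\gtrsim t\,\mathcal I^{1/2}\lambda^{-1-\sigma}$. If $P'$ denotes the Fourier projection onto $\Sigma'$, we obtain
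$$
\norm{P'h(t)}_{H^\kappa}\gtrsim t\,\mathcal I^{1/2}\lambda^{\kappa-\sigma}\sim t\Gamma .
$$
By \eqref{Taylor}, for $\rho\ll t$ and $\lambda$ large,
\begin{equation}\label{Lower}
\norm{P'A_0(t)}_{H^\kappa}\gtrsim t\rho^2 .
\end{equation}

\emph{Step 3: Conclusion.} If $s>2r+1$, then $\norm d_{s,r}\lesssim\rho$, while
$$
\norm{A_0(t)}_{H^s}\gtrsim t\rho^2\lambda^{s-\kappa}.
$$
We choose $\rho$ small and then $\lambda$ large.

If $(s,r)=(1,0)$, fix $\rho\ll t$. Then $\norm d_{1,0}\lesssim z$, and $z\to0$ as $\lambda\to\infty$, while $\norm{A_0(t)}_{H^1}\gtrsim t\rho^2$. For fixed $\lambda$, the construction in Step 1 is continuous in $\mathbf u,\mathbf v\in H^1$. So \eqref{Lower} persists when these fields are replaced by close divergence-free approximations in $C_c^\infty$. Now add $n\sim1/z$ widely separated translates of the resulting data. By finite speed of propagation, the solution on $[-T_0,T_0]$ is the sum of the translated solutions, and these have disjoint supports. The new data have norm $O(z^{1/2})$, while
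$$
\norm{A_0(t)}_{H^1}\gtrsim t\rho^2z^{-1/2}.
$$
Letting $\lambda\to\infty$ proves (b) in this case too.

\subsection{The case $r>s+1$}

Let $s>1/2$. Fix a real function $g\ne0$ and a real divergence-free field $\mathbf v\ne0$, both with Fourier transforms in $C_c^\infty$. Put $u_\lambda=\lambda^{-s}\cos(\lambda x_1)g$, and take
$$
a_0=zXu_\lambda,\qquad\mathbf a=0,\qquad\dot a_0=0,\qquad\dot a_j=zY\mathbf v_j+\partial_ja_0 .
$$
Then $f_{ij}=0$ and $f_{0j}=zY\mathbf v_j$. So this is a data set, and $\norm d_{s,r}\lesssim\abs z$ uniformly in $\lambda$.

The corresponding solution of \eqref{Bsystem} is abelian: $\phi=\psi=0$ and $B=zY\abs\nabla^{-1}\sin(t\abs\nabla)\mathbf v$. Apply Proposition \ref{Uprop} with $\sigma=s+2$ and $(U,\partial_tU)(0)=(I,-a_0)$. On an interval $[-T_0,T_0]$ independent of $\lambda$ we get
$$
U(t)=I-zXu(t)+O_{H^{s+1}}(z^2),\qquad u(t)=\abs\nabla^{-1}\sin(t\abs\nabla)u_\lambda .
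$$
With $\mathbf v(t)=\cos(t\abs\nabla)\mathbf v$, it follows that
$$
F_{0j}(t)=UE_jU^T=zY\mathbf v_j(t)-z^2[X,Y]u(t)\mathbf v_j(t)+O_{H^{s+1}}(z^3),
$$
uniformly in $\lambda$.

Fix $t\in(0,T_0]$, and let $\lambda\to\infty$ through values with $\lambda t\in\frac\pi2+2\pi\mathbb Z$. Then
$$
\lambda^{s+1}u(t)=\cos(\lambda x_1)g_t+O_{L^2}(\lambda^{-1}),\qquad g_t(x)=\tfrac12\sum_\pm g(x_1\pm t,x').
$$
Both $g_t$ and $\mathbf v(t)$ are real analytic and not identically zero, so $g_t\mathbf v(t)\ne0$. Hence $u(t)\mathbf v(t)$ has frequency $\sim\lambda$, and its $H^{s+1}$ norm is bounded below as $\lambda\to\infty$. The term linear in $z$ has bounded frequency. For each small fixed $z>0$ we conclude that
$$
\norm{F(t)}_{H^r}\gtrsim z^2\lambda^{r-s-1}\to\infty .
$$
This completes the proof of Theorem \ref{IllThm}. \qed

\end{document}
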